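\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\R{\mathbb{R}}
\def\ca{\mathsf{a}}
\def\cb{\mathsf{b}}
\def\cc{\mathsf{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Weak Separation, Square Moves and the Diameter of Higher Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sleator, Tarjan and Thurston showed that the flip graph of a convex $n$-gon has diameter $2n-10$ for large $n$. This graph is the case $k=2$ of the square move graph on maximal weakly separated collections of $k$-subsets of $[n]$, or equivalently on reduced plabic graphs for $\Gr(k,n)$. We prove that for every $k\geq 2$ the square move graph has diameter $(1-o(1))\,k(k-1)n$ as $n/k^2\to\infty$. The same holds for the higher associahedra of Galashin, Postnikov and Williams, which answers their diameter question asymptotically in this range. The lower bound comes from an explicit system of weights on the tiles of a zonotopal tiling, which is allowed to change along the sequence of moves.
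\end{abstract}

\maketitle

\section{Introduction}

In 1988, Sleator, Tarjan and Thurston \cite{STT} used hyperbolic volume to prove that the flip graph on triangulations of a convex $n$-gon has diameter $2n-10$ when $n$ is large. Dehornoy \cite{De} later proved the lower bound $2n-O(\sqrt n)$ combinatorially, and Pournin \cite{Pou} obtained the exact value for all $n>12$. Triangulations index the clusters of the Grassmannian $\Gr(2,n)$. For $\Gr(k,n)$ their role is played by Postnikov's reduced plabic graphs \cite{Pos}, or equivalently \cite{OPS} by the maximal weakly separated collections of Leclerc and Zelevinsky \cite{LZ}. Flips become square moves.

The square move graph is connected \cite{Pos,OPS}, but much less is known about its diameter. Galashin, Postnikov and Williams \cite{GPW} realized the regular plabic graphs as the vertices of a polytope, the higher associahedron, and asked for its diameter. They recorded a conjecture of Farber for $n=2k$ \cite[Conjecture 2.10]{GPW}, a case in which Balitskiy and Wellman \cite{BW} had proved the lower bound $\frac12k(k-1)^2$. Bullock and Gravel \cite{BG} studied the analogous question one dimension lower. We know of no published asymptotic formula for any fixed $k\geq3$.

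In this paper we find the leading term for every $k$: the diameter is asymptotic to $k(k-1)n$, both for the square move graph and for the higher associahedron. A maximal weakly separated collection has fewer than $kn$ members. Thus, between two extremal collections, an average face of the plabic graph has to be mutated about $k-1$ times.

Our lower bound combines two methods that are known for triangulations. The first is to put weights on triangles so that a flip changes the total weight by at most one. This is the form given by Mathieu and Thurston \cite{MT} to the volume argument of \cite{STT}. The second is to use crossings between old and new edges to constrain the order of events, as in the conflict graphs of Bjerkevik, Kleist, Ueckerdt and Vogtenhuber \cite{BKUV} and of Dorfer \cite{Do}. Our extremal collections generalize zigzag triangulations, which also underlie the examples of \cite{De,Pou}. The main new ingredient is a system of weights, valid for all $k$ at once, in which the weight of a tile depends on its position as well as on its three directions.

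Section~\ref{sec:prelim} defines the two graphs, and Section~\ref{sec:main} states the results. Section~\ref{sec:background} collects what we need about plabic and zonotopal tilings. The upper bound is proved in Section~\ref{sec:upper}. Sections~\ref{sec:potentials}, \ref{sec:weights} and~\ref{sec:links} develop the tools for the lower bound, which is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2\leq k\leq n-2$. We write $[n]=\{1,\dots,n\}$ and denote by $\binom{[n]}k$ the collection of its $k$-element subsets. We abbreviate $S\cup\{a,b\}$ to $Sab$, and this notation implies $a,b\notin S$.

\begin{dfn}[\cite{LZ,Ga}]
Two sets $I,J\subset[n]$ are \emph{chord separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. Chord separated sets of equal size are called \emph{weakly separated}. A collection has one of these properties if every two of its members do.
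\end{dfn}

\begin{thm}[see \cite{OPS}]\label{thm:purity}
Let $\C\subset\binom{[n]}k$ be a weakly separated collection that is maximal by inclusion. Then $|\C|=k(n-k)+1$. If $a,b,c,d$ are cyclically ordered and $Sab,Sbc,Scd,Sda,Sac\in\C$, then replacing $Sac$ by $Sbd$ gives another maximal weakly separated collection.
\end{thm}

This replacement is the \emph{square move} on $a,b,c,d$. Note that every maximal collection contains the $n$ cyclic intervals of size $k$.

\begin{dfn}
The \emph{square move graph} $\Gamma_{k,n}$ has the maximal weakly separated collections in $\binom{[n]}k$ as vertices and the square moves as edges.
\end{dfn}

Let $\A=(v_1,\dots,v_n)$ be the vertices of a convex polygon in counterclockwise order. A height vector $\omega\in\R^n$ is \emph{generic} if no four of the lifted points $(v_i,\omega_i)\in\R^3$ are coplanar. The non-generic vectors form a union of hyperplanes, called \emph{walls}, one for each quadruple. For generic $\omega$, let $\C_\omega$ consist of those $I\in\binom{[n]}k$ for which some non-vertical plane has the lifted points of $I$ above it and all other lifted points below it. Collections of this form are called \emph{$\A$-regular}.

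\begin{thm}[see \cite{GPW}]\label{thm:GPW}
Each $\C_\omega$ is a maximal weakly separated collection. The $\A$-regular collections are the vertices of a polytope, the higher associahedron $\widehat\Sigma_{\A,k-1}$, and every edge of this polytope is a square move.

Suppose that $\omega$ crosses the wall of $a<b<c<d$ and no other wall, and let $S$ index the points above the plane through these four lifted points. If $|S|=k-2$, then $\C_\omega$ moves along an edge of the polytope by exchanging $Sac$ and $Sbd$. Otherwise $\C_\omega$ does not change.
\end{thm}

We write $\Gamma^\A_{k,n}$ for the graph of this polytope. It is a subgraph of $\Gamma_{k,n}$.

\begin{example}
For $k=2$, a maximal weakly separated collection is the set of sides and diagonals of a triangulation, and every triangulation is regular. Both graphs are then the graph of the associahedron.
\end{example}

\section{Main results}\label{sec:main}

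\begin{thm}\label{thm:main}
Let $\Gamma$ be $\Gamma_{k,n}$, or $\Gamma_{k,n}^\A$ for any convex $n$-gon $\A$. Then
\[
k(k-1)\bigl(n-26\,k^{1/2}n^{3/4}\bigr)\ \leq\ \diam\Gamma\ \leq\ k(k-1)(n-k-1).
\]
In particular, $\diam\Gamma=(1-o(1))\,k(k-1)n$ whenever $n/k^2\to\infty$.
\end{thm}

Theorem~\ref{thm:main} follows at once from the next two statements.

\begin{thm}\label{thm:upper}
Each of the graphs $\Gamma_{k,n}$ and $\Gamma^\A_{k,n}$ has a vertex within distance $\binom k2(n-k-1)$ of all its other vertices.
\end{thm}

\begin{thm}\label{thm:lower}
There are two collections in $\binom{[n]}k$ that are $\A$-regular for every $\A$ and whose distance in $\Gamma_{k,n}$ is at least $k(k-1)(n-26\,k^{1/2}n^{3/4})$.
\end{thm}

\begin{example}
For $k=2,3,4,5$ the diameters are asymptotic to $2n$, $6n$, $12n$ and $20n$.
\end{example}

\begin{remark}
We do not determine the second-order term. The lower bound is vacuous for $n=2k$, so Theorem~\ref{thm:main} does not decide Farber's conjecture.
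\end{remark}

\section{Further notation and background}\label{sec:background}

\subsection{Plabic tilings}
We draw a set $I$ at the point $\sum_{i\in I}v_i$. Let $\C$ be a vertex of $\Gamma_{k,n}$. The members of $\C$ containing a given $(k-1)$-set form a \emph{white clique}, and those contained in a given $(k+1)$-set form a \emph{black clique}. A clique with at least three members is the vertex set of a convex polygon, called a white or black \emph{face}.

\begin{thm}[{see \cite[Sections 9 and 11]{OPS}}]\label{thm:plabic}
The faces form a polygonal subdivision $\Sigma(\C)$, with vertex set $\C$, of the convex $n$-gon whose vertices are the cyclic intervals of size $k$. Faces that share an edge have different colors.
\end{thm}

\subsection{Zonotopal tilings}
Let $Z\subset\R^3$ be the Minkowski sum of the segments $[0,\hat v_i]$, where $\hat v_i=(v_i,1)$. For disjoint $S,T\subset[n]$ with $|T|=3$, the \emph{tile} $(S;T)$ is the parallelepiped $\sum_{i\in S}\hat v_i+\sum_{i\in T}[0,\hat v_i]$. Its vertices are labeled by the sets between $S$ and $S\cup T$. A \emph{tiling} is a face-to-face subdivision of $Z$ into labeled tiles. In a tiling, each triple $T$ occurs in exactly one tile \cite{Sh}.

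\begin{thm}[{see \cite[Theorem 1.2]{Ga}}]\label{thm:Ga}
Taking vertex labels is a bijection from tilings to the chord separated collections in $2^{[n]}$ that are maximal by inclusion. The labels of size $j$ form a maximal weakly separated collection, and the section of the tiling at height $j$ is a triangulation of its plabic tiling.
\end{thm}

We say that a tiling \emph{extends} $\C$ if its labels of size $k$ form $\C$. By Theorem~\ref{thm:Ga}, every vertex of $\Gamma_{k,n}$ has an extension. The collection $\C_\omega$ is extended by the regular tiling $\T_\omega$, whose tiles are the pairs $(S;T)$ in which $S$ indexes the lifted points above the plane through the lifted triple $T$; see \cite{GPW}.

\begin{dfn}
A tile $(S;T)$ is \emph{low} if $|S|\leq k-2$.
\end{dfn}

\begin{lemma}\label{lem:low}
Let $\T$ be a tiling that extends $\C$.
\begin{enumerate}
\item For $X\subset[n]$, at most $\binom k2|X|$ low tiles $(S;T)$ of $\T$ have $T\subset X$.
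\item If $(S;T)\in\T$ is low, then any two elements of $S\cup T$ lie in a common member of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $X=[n]$, and let $t_j$ be the number of tiles with $|S|=j$. For $1\leq j\leq n-1$, the section at height $j$ triangulates an $n$-gon using $j(n-j)+1$ vertices. Euler's formula gives $t_{j-1}+t_{j-2}=2j(n-j)-n$, and hence $t_{j-1}=j(n-j-1)$. Summing over $j\leq k-1$ gives the bound.

For general $X$ with $|X|\geq3$, the intersections of the labels of $\T$ with $X$ are chord separated. They are therefore labels of a tiling $\T'$ on the ground set $X$. Let $(S;T)\in\T$ with $T\subset X$, and let $(S';T)\in\T'$. If some $x$ belonged to exactly one of $S'$ and $S\cap X$, then the labels of $\T'$ would meet $T\cup\{x\}$ in all of its $16$ subsets, contradicting chord separation. So $S'=S\cap X$, and the first case applies to $\T'$.

(2) The two elements lie in a label of size $|S|+2\leq k$. The height function has no local maximum on $Z$ other than its top vertex, so every label other than $[n]$ is contained in a label with one more element.
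\end{proof}

\subsection{Zigzag tilings}
A sequence $z_1,\dots,z_r$ of distinct elements of $[n]$ is a \emph{zigzag} if $z_1,z_3,z_5,\dots,z_6,z_4,z_2$ occur in this order around the polygon, in either direction.

\begin{lemma}\label{lem:zigzag}
For every zigzag there is a tiling, regular for every $\A$, that contains the tile
\begin{equation}\label{eq:zigzag}
\bigl(\{z_{i+1},z_{i+2},\dots,z_{j-1}\}\cup\{z_{j+1},z_{j+3},\dots,z_{l-2}\}\,;\ \{z_i,z_j,z_l\}\bigr)
\end{equation}
whenever $i<j<l$ and $l-j$ is odd. For each $i\leq r-2k+2$, exactly $\binom k2$ of these tiles are low, and the low ones satisfy $l\leq i+2k-2$.
\end{lemma}

\begin{proof}
Order $[n]$ by listing first the elements outside the zigzag and then $z_1,\dots,z_r$. Give the $i$th element of this list the height $-R^{n-i}$, where $R$ is large. Consider a triple $T$ whose first element is $x$. Every element listed before $x$ is lifted below the plane through $T$. A later element outside $T$ is lifted above this plane exactly when it lies on the same side as $x$ of the chord $T\setminus\{x\}$. This description does not depend on $\A$, and it gives \eqref{eq:zigzag}.

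Write $j=i+1+\alpha$ and $l=j+1+2\beta$ with $\alpha,\beta\geq0$. The tile \eqref{eq:zigzag} is low exactly when $\alpha+\beta\leq k-2$, which proves the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

For $k=2$ this is the familiar procedure of flipping to a fan. The next lemma supplies its basic step for all $k$.

\begin{lemma}\label{lem:sweep}
Suppose that some member of $\C$ avoids $1$ and is not a cyclic interval. Then some square move replaces a set avoiding $1$ by a set containing $1$.
\end{lemma}

\begin{proof}
Draw $\Sigma(\C)$ with $v_i=(i,i^2)$, so that no edge is vertical. Let $\mathcal F$ be the family of faces all of whose vertices avoid $1$. The given member $I$ is an interior vertex, so it lies on at least two black faces. They are indexed by different sets $Iy$, and one with $y\neq1$ belongs to $\mathcal F$. Thus $\mathcal F\neq\emptyset$.

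Among convex polygons with disjoint interiors, the relation of lying vertically above one another is acyclic \cite{GY}. So there is $F\in\mathcal F$ such that no face of $\mathcal F$ is adjacent to $F$ from above. Let $\{Kx,Ky\}$ be an upper edge of $F$. It is not on the boundary of $\Sigma(\C)$, because each upper boundary edge has an endpoint containing $1$. The face above it is not the black face of $Kxy$, which would belong to $\mathcal F$. Hence it is the white face of $K$. Since this face is not in $\mathcal F$, we have $K1\in\C$. It also follows that $F$ is black.

The vertices of a black face lie on a concave parabola, so $F$ has two consecutive upper edges. They are $\{Sbc,Sac\}$ and $\{Sac,Sab\}$ for some $S$ and $1<a<b<c$. By the previous paragraph, $S1c,S1a\in\C$. The square move on $1,a,b,c$ replaces $Sac$ by $S1b$.
\end{proof}

Apply the lemma as long as possible. At the start, at least $k$ members contain $1$. At the end, the members avoiding $1$ are the $n-k$ intervals that do so, and $(k-1)(n-k)+1$ members contain $1$. So we have made at most $(k-1)(n-k-1)$ moves. Deleting $1$ from the members that contain it gives a maximal weakly separated collection of $(k-1)$-subsets of $\{2,\dots,n\}$, whose square moves are also square moves of the whole collection. We continue by induction down to $k=1$, where there is only one maximal collection. The result does not depend on $\C$, and the number of moves is at most
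\begin{equation}\label{eq:sum}
\sum_{j=1}^{k-1}(k-j)(n-k-1)=\binom k2(n-k-1).
\end{equation}

For $\Gamma^\A_{k,n}$, start from a generic $\omega$ and choose $R_1\gg R_2\gg\dots\gg R_n\gg\max_i|\omega_i|$. In stage $j=1,\dots,n$, raise $\omega_j$ continuously by $R_j$. After a small perturbation of $\omega$, walls are crossed one at a time. The final collection does not depend on $\omega$.

A wall crossed in stage $j$ belongs to a quadruple $j<a<b<c$, and the set $S$ of Theorem~\ref{thm:GPW} contains $[j-1]$. If the collection changes, then $j\leq k-1$ and $Sac$ is replaced by $Sjb$. This increases the number of members containing $[j]$. That number is at least $k-j+1$, because of the cyclic intervals, and at most $(k-j)(n-k)+1$, by Theorem~\ref{thm:purity}. So \eqref{eq:sum} bounds the length of this path too. \qed

\section{Potentials}\label{sec:potentials}

Let $\eta(S;x,y)=-\eta(S;y,x)$ be real numbers, defined for $S\subset[n]$ and distinct $x,y\notin S$. We regard $\eta(S;x,y)$ as the value of the directed segment from $Sx$ to $Sy$. Put
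\begin{align*}
\psi(S;x,y,z)={}&\bigl(\eta(Sx;y,z)-\eta(S;y,z)\bigr)-\bigl(\eta(Sy;x,z)-\eta(S;x,z)\bigr)\\
&+\bigl(\eta(Sz;x,y)-\eta(S;x,y)\bigr),\\
\delta\psi(S;a,b,c,d)={}&\psi(S;b,c,d)-\psi(S;a,c,d)+\psi(S;a,b,d)-\psi(S;a,b,c).
\end{align*}
Both are alternating in the arguments after the semicolon. The \emph{weight} of a tile $(S;\{x<y<z\})$ is $\psi(S;x,y,z)$.

\begin{lemma}\label{lem:potential}
The total weight $\Phi(\C)$ of the low tiles in an extension of $\C$ depends only on $\C$. The square move exchanging $Sac$ and $Sbd$ changes it by $\pm\delta\psi(S;a,b,c,d)$.
\end{lemma}

\begin{proof}
Call the counterclockwise sum of $\eta$ around a polygon its \emph{circulation}. The tile $(S;\{x<y<z\})$ meets height $|S|+1$ in the white triangle $(Sx,Sy,Sz)$ and height $|S|+2$ in the black triangle $(Syz,Szx,Sxy)$. Both are listed counterclockwise. If $W_{xyz}$ and $B_{xyz}$ are their circulations, then
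\begin{equation}\label{eq:WB}
\psi(S;x,y,z)=-W_{xyz}-B_{xyz}.
\end{equation}
The low tiles account for all triangles at heights $1,\dots,k-1$ and for the black triangles at height $k$. At each height below $k$ the interior edges cancel and the boundary is fixed. Hence $\Phi(\C)$ is a constant minus the total circulation of the black faces of $\Sigma(\C)$. This proves the first claim.

Now let $a<b<c<d$, and replace $Sac$ by $Sbd$. The point $Sac$ lies inside the parallelogram $(Sab,Sbc,Scd,Sda)$. The four triangles joining it to the sides lie in four faces of alternating colors. So $Sac$ lies on exactly two black faces, those of $Sabc$ and $Sacd$, and deleting it from them lowers their total circulation by $B_{abc}+B_{acd}$. In the same way, inserting $Sbd$ adds $B_{abd}+B_{bcd}$. Since $W_{abc}+W_{acd}=W_{abd}+W_{bcd}$, the second claim follows from \eqref{eq:WB}.
\end{proof}

\section{Weights on three-colored words}\label{sec:weights}

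\begin{dfn}
A \emph{word} is a set $X\subset[n]$ with a linear order $\prec$ and a coloring by $\ca,\cb,\cc$. The order need not be that of $[n]$. Two consecutive elements of $X$ form a \emph{$\cb$-couple} if their colors read $\cb\ca$, and a \emph{$\cc$-couple} if their colors read $\ca\cc$.
\end{dfn}

Let $S\subset[n]$ and $y\in X\setminus S$. Put $\mu(S,y)=1$ if $y$ forms a $\cb$-couple with an element of $S$, and $\mu(S,y)=0$ otherwise. Define $\nu(S,y)$ in the same way using $\cc$-couples. For $x\prec y\prec z$ in $X\setminus S$, define $w(S;x,y,z)$ by Table~\ref{tab:w}.

\begin{table}[ht]
\[
\begin{array}{c|ccc}
x,z & y=\ca & y=\cb & y=\cc\\ \hline
\ca,\ca & 0 & -2 & 2\\
\ca,\cb & 1+\mu-\nu & -2+\mu & 2-\nu\\
\ca,\cc & -1+\mu & -2+\mu & 2\\
\cb,\ca & 1-\nu & -2 & 2-\nu\\
\cb,\cb & 2-\nu & 0 & 2-\nu\\
\cb,\cc & 0 & -2 & 2\\
\cc,\ca & -1+\mu-\nu & -2+\mu & 2-\nu\\
\cc,\cb & \mu-\nu & -2+\mu & 2-\nu\\
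\cc,\cc & -2+\mu & -2+\mu & 0
\end{array}
\]
\caption{The value of $w(S;x,y,z)$ in terms of the colors of $x,y,z$. Here $\mu=\mu(S,y)$ and $\nu=\nu(S,y)$.}\label{tab:w}
\end{table}

The following properties can be read from the table.
\begin{enumerate}
\item[(W1)] We have $|w|\leq2$, and $w=0$ on monochromatic triples.
\item[(W2)] In each row, $\mu$ has the same coefficient in columns $\ca$ and $\cb$, and $\nu$ has the same coefficient in columns $\ca$ and $\cc$.
\item[(W3)] Reversing $\prec$ and exchanging the colors $\cb$ and $\cc$ exchanges $\mu$ and $\nu$ and changes the sign of $w$.
\end{enumerate}

\begin{prop}\label{prop:weights}
For every word $X$ there is a choice of $\eta$ such that $\psi(S;x,y,z)=\frac12w(S;x,y,z)$ for $x\prec y\prec z$ in $X$, and $\psi=0$ on triples not contained in $X$. Let $\Phi_X$ be the resulting potential. A square move on $a,b,c,d$ changes $\Phi_X$ by at most $1$ in absolute value. It does not change $\Phi_X$ unless at least three of $a,b,c,d$ lie in $X$.
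\end{prop}

\begin{proof}
For $y\prec z$ in $X$ put
\[
\eta(S;y,z)=\frac12\sum_{u\in S\cap X,\ u\prec y}w(S\setminus\{u\};u,y,z).
\]
Extend this antisymmetrically, and by zero if $y$ or $z$ lies outside $X$. Then $\psi$ vanishes on triples not contained in $X$.

Let $x\prec y\prec z$, and consider the three differences that define $\psi(S;x,y,z)$. The third is zero, because $z$ comes after $x$ and is not consecutive with it. The first contains the term $\frac12w(S;x,y,z)$, which comes from $u=x$. If $x,y$ do not form a couple, then all other terms of the first two differences vanish. If they form a $\cb$-couple, then the same elements $u\in S\cap X$ precede $x$ and $y$. For each such $u$, adding $x$ raises $\mu$ at $y$ from $0$ to $1$, and adding $y$ raises $\mu$ at $x$ from $0$ to $1$. By (W2), these two contributions cancel. The case of a $\cc$-couple is the same. This proves the formula for $\psi$.

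By Lemma~\ref{lem:potential}, it remains to bound $\delta\psi$. If at most two of its arguments lie in $X$, it is zero. If exactly three do, it is at most $1$ in absolute value by (W1). Finally, let $x_1\prec x_2\prec x_3\prec x_4$ lie in $X$. Then $2\,\delta\psi(S;x_1,x_2,x_3,x_4)$ equals
\begin{equation}\label{eq:D}
w(S;x_2,x_3,x_4)-w(S;x_1,x_3,x_4)+w(S;x_1,x_2,x_4)-w(S;x_1,x_2,x_3).
\end{equation}
The last two terms involve $\mu=\mu(S,x_2)$ and $\nu=\nu(S,x_2)$. The first two involve $\mu'=\mu(S,x_3)$ and $\nu'=\nu(S,x_3)$. Table~\ref{tab:D} lists the value of \eqref{eq:D} for six of the nine colorings of $x_2x_3$. The colorings $\cc\ca,\ca\cc,\cc\cc$ reduce to $\ca\cb,\cb\ca,\cb\cb$ by (W3). Every entry lies in $[-2,2]$ for all $\mu,\nu,\mu',\nu'\in\{0,1\}$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
x_1,x_4 & \ca\ca & \ca\cb & \cb\ca & \cb\cb & \cb\cc & \cc\cb\\ \hline
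\ca,\ca & 0 & -1-\mu+\nu & 1-\nu' & -\mu & -\mu-\nu' & \mu'+\nu\\
\ca,\cb & 1+\mu-\nu & 0 & 1+\mu-\mu' & 2-\mu' & 0 & 0\\
\ca,\cc & -1+\mu & -2+\nu & 1+\mu-\mu' & -\mu' & 0 & \nu\\
\cb,\ca & -1+\nu' & -1 & 0 & -2 & 0 & \mu'\\
\cb,\cb & \mu' & -2+\mu' & 2 & 0 & 2 & -2+\mu'\\
\cb,\cc & -2+\mu'+\nu & -2+\mu'+\nu & 0 & -2 & 0 & \mu'+\nu\\
\cc,\ca & 1-\mu'+\nu' & -1-\mu' & 2-\mu' & -\mu' & 0 & 0\\
\cc,\cb & 2 & 0 & 2-\mu' & 2-\mu' & 0 & 0\\
\cc,\cc & \nu & -2+\nu & 2-\mu' & -\mu' & 2 & -2+\nu
\end{array}
\]
\caption{The value of \eqref{eq:D}. The columns give the colors of $x_2x_3$.}\label{tab:D}
\end{table}

\section{Linked intervals}\label{sec:links}

Two disjoint intervals $U,V\subset[n]$ are \emph{linked} in $\C$ if some member of $\C$ meets both. Two pairs of intervals \emph{cross} if the four intervals are disjoint and the pairs alternate around the polygon. In a triangulation, linked pairs never cross. For general $k$ the following weaker statement holds.

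\begin{lemma}\label{lem:cross}
Consider a family of pairs of intervals, all linked in $\C$, in which all intervals are disjoint. It does not contain $2k$ pairwise crossing pairs. Nor does it contain two subfamilies of size $2k$ such that every pair of the first crosses every pair of the second.
\end{lemma}

\begin{proof}
For each pair choose a member of $\C$ that links it. If two pairs cross, then by weak separation the set chosen for one of them meets an interval of the other. A chosen set meets intervals of at most $k-2$ pairs besides its own. Hence any $r$ pairs have at most $(k-2)r$ crossings among them. Both claims follow, since $\binom{2k}2>2k(k-2)$ and $4k^2>4k(k-2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Plan of the proof}
Put $\rho=(n/k^2)^{1/4}$. We may assume that $\rho>26$, since otherwise there is nothing to prove. Let
\[
h=\lfloor 2^{-1/4}\rho\rfloor,\qquad m=h^2,\qquad s=kh,\qquad L=\Bigl\lfloor\frac n{2sm}\Bigr\rfloor,\qquad M=Lsm,\qquad H=Lsh.
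\]
Then $h\geq0.8\rho$ and $n\geq2k^2h^4$, so
\begin{equation}\label{eq:parameters}
L\geq kh,\qquad (1-1/h)\,n\leq 2M\leq n.
\end{equation}
For $x\in[M]$ write $p_x=x$ and $q_x=n+1-x$. Consider the two zigzags
\begin{gather}
p_1,\ q_1,\ p_2,\ q_2,\ \dots,\ p_M,\ q_M,\label{eq:old}\\
q_M,\ p_{M-H},\ q_{M-1},\ p_{M-H-1},\ \dots,\ q_{H+1},\ p_1.\label{eq:new}
\end{gather}
Note that they run in opposite directions. Let $\T$ and $\T'$ be their tilings from Lemma~\ref{lem:zigzag}. Fix any path $\C_0,\C_1,\dots,\C_N$ in $\Gamma_{k,n}$ such that $\T$ extends $\C_0$ and $\T'$ extends $\C_N$. We will prove that
\begin{equation}\label{eq:goal}
N\geq\Bigl(2-\frac{41}h\Bigr)\binom k2n.
\end{equation}
This implies the theorem, because $41/(2h)\leq26/\rho$.

For $u\in[sm]$, define the \emph{cells}
\[
P_u=\{p_x:(u-1)L<x\leq uL\},\qquad Q_u=\{q_x:(u-1)L<x\leq uL\}.
\]
For $i\in[m]$ let $J_i=\{(i-1)s+1,\dots,is\}$, and define the \emph{arcs} $\mathbf P_i=\bigcup_{u\in J_i}P_u$ and $\mathbf Q_i=\bigcup_{u\in J_i}Q_u$. A \emph{band} is one of the following families of $s$ pairs of cells:
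\begin{align*}
\beta_i&=\{(P_u,Q_u):u\in J_i\}, && 2\leq i\leq m-1 &&\text{(the \emph{old} bands)},\\
\gamma_j&=\{(P_u,Q_{u+hs}):u\in J_j\}, && 1\leq j\leq m-h &&\text{(the \emph{new} bands)}.
\end{align*}
Thus $\beta_i$ joins $\mathbf P_i$ to $\mathbf Q_i$, and $\gamma_j$ joins $\mathbf P_j$ to $\mathbf Q_{j+h}$. Each pair of an old band consists of $2L$ consecutive terms of \eqref{eq:old}, and each pair of a new band consists of $2L$ consecutive terms of \eqref{eq:new}.

The path has to dismantle the old bands and build the new ones. We first show that, after a few bands are discarded, each band overlaps in time with at most one band that shares an arc with it. So at any moment only groups of two or three cells need to be treated together, and Proposition~\ref{prop:weights} provides a potential for each group. We then show that these potentials start near their maximum, end near their minimum, and change little when the groups are rearranged.

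\subsection{The order of events}
A band is \emph{alive} at time $t$ if at least $2k$ of its pairs are linked in $\C_t$. Any three consecutive terms of a zigzag form a tile \eqref{eq:zigzag} with $S=\emptyset$. So by Lemma~\ref{lem:low}(2), every old band is alive at time $0$ and every new band is alive at time $N$.

For an old band $\beta$, let $\tau(\beta)$ be the largest $t$ such that $\beta$ is alive at all times in $[0,t]$. For a new band $\gamma$, let $\tau(\gamma)$ be the smallest $t$ such that $\gamma$ is alive at all times in $[t,N]$.

The chords $p_xq_y$ and $p_{x'}q_{y'}$ cross exactly when $(x-x')(y-y')<0$. Hence, if $j<i<j+h$, every pair of $\beta_i$ crosses every pair of $\gamma_j$. By Lemma~\ref{lem:cross}, these two bands are never alive together. Therefore
\begin{equation}\label{eq:order}
\tau(\beta_i)<\tau(\gamma_j)\qquad\text{whenever }j<i<j+h.
\end{equation}
Every band occurs in such an inequality, so $\tau(\beta)<N$ and $\tau(\gamma)>0$. Thus each band is one move away from not being alive at its time $\tau$. A single $k$-set links at most $k/2$ pairs of a band, and we conclude:
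\begin{equation}\label{eq:few}
\text{at its time $\tau$, a band has fewer than $3k$ linked pairs.}
\end{equation}

An old band $\beta$ and a new band $\gamma$ \emph{overlap} if they share an arc and $\tau(\gamma)<\tau(\beta)$. Each band overlaps at most two others. Call it \emph{bad} if it overlaps two, and \emph{good} otherwise.

\begin{lemma}\label{lem:good}
There are at least $m-2h$ good old bands and at least $m-2h$ good new bands.
\end{lemma}

\begin{proof}
If $\beta_i$ and $\beta_{i'}$ were both bad with $i<i'<i+h$, then \eqref{eq:order} would give
\[
\tau(\beta_{i'})<\tau(\gamma_i)<\tau(\beta_i)<\tau(\gamma_{i'-h})<\tau(\beta_{i'}).
\]
If $\gamma_j$ and $\gamma_{j'}$ were both bad with $j<j'<j+h$, it would give
\[
\tau(\gamma_{j'})<\tau(\beta_{j'})<\tau(\gamma_j)<\tau(\beta_{j+h})<\tau(\gamma_{j'}).
\]
Both are impossible. So there are at most $m/h=h$ bad bands of each kind.
\end{proof}

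\subsection{The words}
Discard the bad bands. Overlapping defines a matching on the good bands. A \emph{unit} is either a matched pair of bands or an unmatched good band. The \emph{central arc} of a matched pair is its shared arc. The central arc of an unmatched band is its arc of the form $\mathbf P_i$.

Fix a unit and a cell $A$ of its central arc. Let $B$ be the cell paired with $A$ in the old band of the unit, if there is one. Let $C$ be the cell paired with $A$ in the new band, if there is one. Color $A,B,C$ by $\ca,\cb,\cc$, respectively. Order $A\cup B$ as in \eqref{eq:old}, and order $A\cup C$ by the \emph{reverse} of \eqref{eq:new}. This gives words $AB$ and $AC$ in which the colors alternate, and which induce the same order on $A$.

If both words are defined, merge them into a word $ABC$. Whenever an element of $B$ and an element of $C$ fall in the same gap of $A$, including the gaps at the two ends, put the element of $C$ first. The colors then follow the pattern $\cdots\cb\ca\cc\,\cb\ca\cc\cdots$. The $\cb$-couples of $ABC$ are those of $AB$, and its $\cc$-couples are those of $AC$.

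For each of these words $X$, put $\Psi_X=\Phi_X$ if $A$ is one of the cells $P_u$, and $\Psi_X=-\Phi_X$ if $A$ is one of the cells $Q_u$. Each tile contributes at most $1$ in absolute value to $\Psi_X$. By Lemma~\ref{lem:low}(1),
\begin{equation}\label{eq:size}
|\Psi_X|\leq\binom k2|X|.
\end{equation}

\begin{lemma}\label{lem:ends}
Summing over all pairs of all good old bands, and over all pairs of all good new bands, respectively, we have
\[
\sum\Psi_{AB}(\C_0)\geq\Bigl(1-\frac8h\Bigr)\binom k2n,\qquad
-\sum\Psi_{AC}(\C_N)\geq\Bigl(1-\frac8h\Bigr)\binom k2n.
\]
\end{lemma}

\begin{proof}
Consider a tile \eqref{eq:zigzag} of $\T$ whose triple lies in $A\cup B$. Since $l-j$ is odd, its colors in the order $\prec$ are $\ca\ca\cb$, $\cb\ca\cb$, $\ca\cb\ca$ or $\cb\cb\ca$. In the word $AB$ we always have $\nu=0$. In the case $\ca\ca\cb$ we have $j-i\geq2$, so $z_{j-1}\in S$ and $\mu=1$.

Similarly, a tile \eqref{eq:zigzag} of $\T'$ whose triple lies in $A\cup C$ has colors $\cc\ca\ca$, $\cc\ca\cc$, $\ca\cc\ca$ or $\ca\cc\cc$. Here $\mu=0$, and $\nu=1$ in the case $\cc\ca\ca$.

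Suppose that $A$ is a cell $P_u$. Then $\prec$ is increasing on $A$ and decreasing on $B$ and $C$, whose elements are larger than those of $A$. The values of $w$, and the signs of the permutations that sort the triples into increasing order, are as follows:
\[
\begin{array}{c|cccc|cccc}
&\ca\ca\cb&\cb\ca\cb&\ca\cb\ca&\cb\cb\ca&\cc\ca\ca&\cc\ca\cc&\ca\cc\ca&\ca\cc\cc\\ \hline
w&2&2&-2&-2&-2&-2&2&2\\
\text{sign}&+&+&-&-&+&+&-&-
\end{array}
\]
If $A$ is a cell $Q_u$, all the signs are reversed. So in both cases each low tile of this kind contributes $1$ to $\Psi_{AB}(\C_0)$, or $-1$ to $\Psi_{AC}(\C_N)$.

By Lemma~\ref{lem:zigzag}, each pair of cells carries at least $\binom k2(2L-2k)$ such tiles. By Lemma~\ref{lem:good} and \eqref{eq:parameters}, their total number $E$ in either sum satisfies
\[
E\geq(m-2h)\,s\binom k2(2L-2k)\geq\Bigl(1-\frac4h\Bigr)\binom k2n.
\]
By Lemma~\ref{lem:low}(1), the tiling has at most $\binom k2n-E$ other low tiles. Each of them contributes to at most one term, since the pairs are disjoint. Hence each of the two expressions is at least $2E-\binom k2n$.
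\end{proof}

In the next lemma $A$ also denotes the monochromatic word on the cell $A$, so that $\Psi_A=0$.

\begin{lemma}\label{lem:switch}
Fix a good band, with time $\tau$. For each cell $A$ of the central arc of its unit, let $X$ be the word on all cells attached to $A$ in the unit, including $A$, and let $Y$ be the cell paired with $A$ in the given band. Then
\[
\sum_A\bigl|\Psi_X(\C_\tau)-\Psi_{X\setminus Y}(\C_\tau)\bigr|\leq25\,kL\binom k2.
\]
\end{lemma}

\begin{proof}
Suppose that $Y$ is linked in $\C_\tau$ to no other cell of $X$. Let $(S;T)$ be a low tile of an extension of $\C_\tau$ with $T\subset X$. By Lemma~\ref{lem:low}(2), either $T\subset Y$ or $S\cup T$ avoids $Y$. In the first case the tile has weight zero by (W1). In the second case it has the same weight for $X$ and for $X\setminus Y$, because the couples of $X\setminus Y$ are exactly the couples of $X$ that avoid $Y$. So the term of $A$ vanishes.

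By \eqref{eq:few}, $Y$ is linked to $A$ for fewer than $3k$ choices of $A$. If the unit is a matched pair, we also have to count links between $B$ and $C$. These pairs are of the form $\{Q_u,Q_{u+hs}\}$ or $\{P_u,P_{u+hs}\}$, according to the central arc, with $u$ ranging over a single $J_i$. They cross pairwise, so fewer than $2k$ of them are linked, by Lemma~\ref{lem:cross}. Thus at most $5k$ terms are nonzero, and each is at most $5L\binom k2$ by \eqref{eq:size}.
\end{proof}

\subsection{Counting the moves}
Step $t$ is the move from $\C_{t-1}$ to $\C_t$. Call a good old band $\beta$ \emph{active} at step $t$ if $t\leq\tau(\beta)$, and a good new band $\gamma$ \emph{active} if $t>\tau(\gamma)$. For each unit that has an active band, and each cell $A$ of its central arc, take the word formed by $A$ and its partners in the active bands of the unit. Let $\mathcal X_t$ be the family of these words.

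Two active bands that share an arc overlap, and so belong to the same unit. Hence the words in $\mathcal X_t$ are pairwise disjoint. At most one of them contains three of the four elements of the move. By Proposition~\ref{prop:weights},
\begin{equation}\label{eq:steps}
N\geq\sum_{t=1}^N\ \sum_{X\in\mathcal X_t}\bigl(\Psi_X(\C_{t-1})-\Psi_X(\C_t)\bigr).
\end{equation}

We collect the terms on the right by units and central cells. For a matched pair $\beta,\gamma$, the terms of a cell $A$ telescope to
\begin{align*}
\Psi_{AB}(\C_0)-\Psi_{AC}(\C_N)
&+\bigl(\Psi_{ABC}-\Psi_{AB}\bigr)(\C_{\tau(\gamma)})\\
&-\bigl(\Psi_{ABC}-\Psi_{AC}\bigr)(\C_{\tau(\beta)}).
\end{align*}
For an unmatched old band they telescope to $\Psi_{AB}(\C_0)-\Psi_{AB}(\C_{\tau(\beta)})$. For an unmatched new band they telescope to $\Psi_{AC}(\C_{\tau(\gamma)})-\Psi_{AC}(\C_N)$.

Lemma~\ref{lem:ends} bounds the initial and final terms. Lemma~\ref{lem:switch}, applied to each of the at most $2m$ good bands, shows that the remaining terms have total absolute value at most
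\[
50\,kLm\binom k2=\frac{25}h\cdot2M\binom k2\leq\frac{25}h\binom k2n.
\]
So \eqref{eq:steps} gives
\[
N\geq\Bigl(2-\frac{16}h-\frac{25}h\Bigr)\binom k2n,
\]
which is \eqref{eq:goal}. This proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
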